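\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\Bg{\mathbb{B}_{g}}
\def\Bo{\mathbb{B}_{g}^{\circ}}
\def\JD{\mathcal{J}_{\mathcal{D}}^{\alpha}}
\def\JA{\mathcal{J}_{\mathcal{A}}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\XX{\mathcal{X}}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A Short Proof of Average Optimality in the Continuous Control of
Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costa and Dufour proved that the long run average control problem for a piecewise
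deterministic Markov process (PDMP) has a constant value and an optimal feedback
strategy, provided that a Lyapunov inequality holds and the post-jump chain is
uniformly geometrically ergodic. We give a short, self-contained proof of this theorem,
with the same optimal strategy and slightly weaker hypotheses. Relaxed controls are
avoided by uniformizing the jump rate along the flow. A truncation argument shows that
the negative part of the relative value function is at most logarithmic in the Lyapunov
function, so that only nonnegative functions enter the verification step. Apart from the
construction of the process and elementary analysis, the one result quoted is a
measurable selection theorem.
\end{abstract}

{\small
\noindent\textbf{Keywords:} piecewise deterministic Markov processes, average cost,
feedback control, vanishing discount, uniformization

\noindent\textbf{AMS subject classification:} 60J25, 90C40, 93E20}

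\section{Introduction}

Piecewise deterministic Markov processes (PDMP's), due to Davis \cite{davis84,davis93},
describe systems that move along a flow $\phi$ and are displaced from time to time by
random jumps. A jump is triggered by a clock of rate $\lambda$ or by arrival at the
boundary of the state space, and a kernel $Q$ draws the new position. In the continuous
control problem considered here, an action is applied to $\lambda$ and $Q$ at every
instant. The controller pays a running cost, together with a charge for each visit to
the boundary, and seeks to minimize the long run average.

\bigskip

Costa and Dufour \cite{average} obtained an optimal feedback strategy for this problem
when the relative discounted value functions are bounded below by a constant. In
\cite[Theorem 4.5]{vanishing} they replaced that requirement by a Lyapunov inequality
and the geometric ergodicity of the post-jump chain; see also \cite{pia} and the
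monograph \cite{book}. Their proof compactifies the open-loop controls by relaxing them,
establishes semicontinuity in the relaxed control, and then recovers an ordinary control
from an integro-differential equation. It takes the discounted theory from
\cite{average}, and it needs further estimates because the relative value function may
be unbounded below.

\bigskip

This paper proves the same theorem without using any result of
\cite{vanishing,average}. Three observations shorten the argument.
\begin{enumerate}
\item After raising the jump rate to $\max_a\lambda(x,a)$ by fictitious jumps, one can
minimize over a single action under the integral sign. The resulting operator is
monotone, so both the discounted problem and the vanishing discount limit are handled by
monotone limits. No topology on controls is needed.
\item The post-jump kernel $G$ and its discounted version $G_\alpha$ differ by a positive
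kernel of mass $O(\alpha)$. This fact alone lets the ergodicity of $G$ act on the
discounted value function $V_\alpha$.
\item Applying the same fact to $\min\{V_\alpha,V_\alpha(y_0)\}$, for a fixed state
$y_0$, gives $V_\alpha-V_\alpha(y_0)\geq -C(1+\log g)$, where $g$ is the Lyapunov
function. Adding $\varepsilon g$ and a constant therefore makes the relative value
function nonnegative, and no transversality condition has to be checked.
\end{enumerate}

Several ingredients are known. Uniformization is classical in control \cite{lippman}.
Guo and Rieder \cite{guorieder} combine a state-dependent version of it with the
vanishing discount approach for pure jump processes, and Guo and Zhang \cite{guozhang}
use fictitious jumps for PDMP's. The closest precedent for the first observation is the
work of Costa, Dufour and Piunovskiy \cite{cdp} on discounted problems, where an operator
of the same kind is built from a constant bound on the jump rate. Costa and Dufour
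\cite{hjb} later obtained an integro-differential inequality for the average cost by
vanishing discount, under a separate set of hypotheses. Taking a lower limit of relative
values and concluding with an Abelian inequality is the scheme of
\cite{sennott,hernandez96}, and the two-sided bound in Theorem \ref{estimate} is that of
\cite[Theorem 3.17]{vanishing}, reached more directly. What we contribute is the second
and third observations and the short complete proof that results.

\bigskip

Section \ref{form} sets up the control problem. Section \ref{aux} lists the hypotheses,
studies the uniformized operator and estimates the discounted value function. The
theorem is proved in section \ref{mainsec}. Statement numbers attached to
\cite{vanishing} are those of its arXiv version.

\section{Notation, basic assumptions, and statement of the problem}\label{form}

\subsection{The control problem}

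Let $E\subset\RR^n$ be open and let $\phi$ be a continuous flow on $\RR^n$. For $x\in E$
write $x_t=\phi(x,t)$ and $t_*(x)=\inf\{t>0:x_t\in\partial E\}$, and put
$x_*=x_{t_*(x)}$ if $t_*(x)<\infty$. \emph{Every term or condition involving $x_*$ is
omitted when $t_*(x)=\infty$.} We set $\NN=\{0,1,\dots\}$ and $0\cdot\infty=0$.

A Borel function $w$ on $E$ belongs to $\mathbb{M}^{ac}(E)$ if there is a Borel function
$\XX w$ with $w(x_t)=w(x)+\int_0^t\XX w(x_s)\,ds$ for all $x\in E$ and $t<t_*(x)$, and
if $w(x_t)$ has a finite limit, denoted by $w(x_*)$, as $t\uparrow t_*(x)<\infty$.

Actions belong to a compact metric space $\UU$, and $\UU(x)$ is the set of actions
allowed at $x\in\overline E$. The jump rate $\lambda$ and the running cost $f$ on
$\overline E\times\UU$, and the boundary cost $r$ on $\partial E\times\UU$, are finite
nonnegative Borel functions. $Q$ is a stochastic kernel on $E$ given
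$\overline E\times\UU$, and $Qh(x,a)=\int_E h(y)\,Q(x,a;dy)$.

Let $\mathbb{V}(x)$ be the set of open-loop controls $\Upsilon=(\theta,\theta_\partial)$,
where $\theta$ is Borel, $\theta(t)\in\UU(x_t)$ for $t<t_*(x)$, and
$\theta_\partial\in\UU(x_*)$. Put $\Lambda(t)=\int_0^t\lambda(x_s,\theta(s))\,ds$. Started
at $x$ under $\Upsilon$, the process $X$ follows the flow up to a time $T_1$ with
\[
P(T_1>t)=e^{-\Lambda(t)}I_{\{t<t_*(x)\}}.
\]
It then jumps according to $Q(x_{T_1},\theta(T_1);\cdot)$ if $T_1<t_*(x)$, and according
to $Q(x_*,\theta_\partial;\cdot)$ otherwise.

A strategy $U\in\mathcal U$ is a pair of Borel maps $(u,u_\partial)$ such that
$(u(m,x,\cdot),u_\partial(m,x))\in\mathbb V(x)$ for all $(m,x)\in\NN\times E$. This is the
control used after the $m$-th jump time $T_m$ if $X(T_m)=x$, with $T_0=0$. We write
$P^U_x$ and $E^U_x$ for the resulting law and expectation.

Let $\mathcal S_\UU$ be the set of Borel maps $u:\overline E\to\UU$ with
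$u(x)\in\UU(x)$. Such a selector defines the controls
$u_\phi(x)=(u(x_\cdot),u(x_*))\in\mathbb V(x)$. The \emph{feedback strategy} $U_{u_\phi}$
uses these controls after every jump.

\begin{assumption}\label{basic}
The sets $\UU(x)$ are nonempty and compact, and $K=\{(x,a):x\in\overline E,\ a\in\UU(x)\}$
is Borel. For all $U$ and $x$, $T_m\to\infty$ $P^U_x$-almost surely.
\end{assumption}

With $a_s$ the action in use at time $s$, and $a^\partial_m$ the boundary action in force
at $T_m$, the cost up to time $t$ is
\[
\mathbf J^\alpha(U,t)=\int_0^te^{-\alpha s}f(X(s),a_s)\,ds
+\sum_{m\geq1}I_{\{T_m\leq t,\ X(T_m-)\in\partial E\}}\,
e^{-\alpha T_m}r(X(T_m-),a^\partial_m).
\]
The average and discounted criteria are
\[
\mathcal A(U,x)=\limsup_{t\to\infty}\frac1tE^U_x[\mathbf J^0(U,t)],\qquad
\mathcal D^\alpha(U,x)=E^U_x[\mathbf J^\alpha(U,\infty)]\quad(\alpha>0).
\]
Their infima over $\mathcal U$ are $\JA(x)$ and $\JD(x)$.

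\subsection{Discrete-time operators}

For $\alpha\geq0$, $x\in E$ and $\Upsilon\in\mathbb V(x)$ we use the operators of
\cite{vanishing}:
\begin{align*}
L_\alpha v(x,\Upsilon)&=\int_0^{t_*(x)}e^{-\alpha s-\Lambda(s)}v(x_s,\theta(s))\,ds,\\
H_\alpha v(x,\Upsilon)&=e^{-\alpha t_*(x)-\Lambda(t_*(x))}v(x_*,\theta_\partial),\\
G_\alpha h&=L_\alpha(\lambda Qh)+H_\alpha(Qh),\qquad \LL_\alpha=L_\alpha1,\qquad
F_\alpha=L_\alpha f+H_\alpha r,\\
\TT_\alpha(\rho,h)(x)&=\inf_{\Upsilon\in\mathbb V(x)}
\{F_\alpha-\rho\LL_\alpha+G_\alpha h\}(x,\Upsilon).
\end{align*}
The index is dropped when $\alpha=0$. Thus $F_\alpha$ is the expected discounted cost up
to and including the first jump, $G$ is the law of $X(T_1)$, and $\LL=E[T_1]$. A relation
holds \emph{under $u\in\mathcal S_\UU$} if it holds at $(x,u_\phi(x))$ for every $x\in E$.
Under $u$, the operator $G_\alpha$ is a kernel on $E$, and $G^k$ denotes the $k$-th
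iterate of $G$.

\begin{lemma}\label{iter}
Let $\alpha>0$ and let $v,v_0,v_1,\dots$ be nonnegative Borel functions on $E$.
\begin{enumerate}
\item[a)] If $v\geq F_\alpha+G_\alpha v$ under some $u\in\mathcal S_\UU$, then $\JD\leq v$.
\item[b)] If $v_0=0$ and $v_{m+1}\leq\TT_\alpha(0,v_m)$ for all $m$, then $v_m\leq\JD$ for
all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $D_m^U(x)=E^U_x[\mathbf J^\alpha(U,T_m)]$ increase to
$\mathcal D^\alpha(U,x)$. Conditioning on the first jump gives
$D^U_{m+1}(x)=\{F_\alpha+G_\alpha D^{U'}_m\}(x,\Upsilon)$, where $\Upsilon$ is the first
control of $U$ and $U'$ is $U$ with the jump counter advanced by one. By induction,
$D_m^U\leq v$ for $U=U_{u_\phi}$ in case a), and $v_m\leq D^U_m$ for every $U$ in case b).
\end{proof}

\section{Assumptions and auxiliary results}\label{aux}

In this section we state the remaining hypotheses, which are in force throughout. We then
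compare the uniformized operator with $\TT_\alpha$ (Proposition \ref{compare}) and bound
the relative discounted values (Theorem \ref{estimate}).

\subsection{Assumptions and definitions}

\begin{assumption}\label{growth}
There are constants $b,M\geq0$ and $c>0$, a function $g\geq1$ in $\mathbb M^{ac}(E)$, and
a Borel function $\overline r\geq0$ on $\partial E$ such that, for every $x\in E$,
\begin{align}
cg+\lambda Qg&\leq\lambda g-\XX g+b,& f&\leq cMg&&\text{at }(x,a),\ a\in\UU(x),\label{lyap}\\
\overline r+Qg&\leq g,& r&\leq M\overline r&&\text{at }(x_*,a),\ a\in\UU(x_*).\label{lyapb}
\end{align}
\end{assumption}

Let $\Bg$ be the space of Borel functions $h$ on $E$ with $\|h\|_g=\sup|h|/g<\infty$.

\begin{assumption}\label{cont}
On each set $\UU(x)$, the costs $f(x,\cdot)$ and $r(x,\cdot)$ are lower semicontinuous
where defined, and $Qh(x,\cdot)$ is continuous for bounded Borel $h$. For $x\in E$,
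$\lambda(x,\cdot)$ is continuous on $\UU(x)$, and with
\[
\gamma(x)=\max_{a\in\UU(x)}\lambda(x,a),\qquad \Gamma(x,t)=\int_0^t\gamma(x_s)\,ds,
\]
we have $\Gamma(x,t)<\infty$ for every finite $t\leq t_*(x)$.
\end{assumption}

\begin{assumption}\label{sojourn}
There is $K_\lambda<\infty$ such that $\LL(x,\Upsilon)\leq K_\lambda$ for all $x\in E$ and
$\Upsilon\in\mathbb V(x)$.
\end{assumption}

\begin{assumption}\label{erg}
There are $R>0$ and $\kappa\in(0,1)$ with the following property. For each
$u\in\mathcal S_\UU$ there is a probability measure $\nu_u$ with $\nu_u(g)<\infty$ such
that, under $u$,
\[
|G^kh-\nu_u(h)|\leq R\,\|h\|_g\,\kappa^kg\qquad(h\in\Bg,\ k\in\NN).
\]
\end{assumption}

\begin{remark}\rm
The hypotheses of \cite{vanishing} imply ours. Assumption \ref{basic} follows from
Assumptions 2.1--2.3 there, Assumption \ref{growth} from 3.1 (our $M$ is their $M/c$),
Assumption \ref{cont} from 3.2--3.4, and Assumption \ref{sojourn} from 3.7 a), b).
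Assumption \ref{erg} is their 3.6. Their Assumptions 2.5, 2.6 and 3.7 c)--e) are not
needed.
\end{remark}

We quote the following selection theorem \cite[Corollary 1]{brownpurves}; see also
\cite[Proposition D.5]{hernandez96}.
\begin{quote}
\emph{Let $S\subset\overline E$ be Borel, and let $\ell$ be a real Borel function on
$K\cap(S\times\UU)$ that is lower semicontinuous in the action. Then some
$u\in\mathcal S_\UU$ satisfies $\ell(x,u(x))=\min_{a\in\UU(x)}\ell(x,a)$ for all $x\in S$.
In particular this minimum is Borel.}
\end{quote}
Consequently $\gamma$ is Borel, and $\gamma(x)=\lambda(x,\overline u(x))$ on $E$ for some
$\overline u\in\mathcal S_\UU$. The set
\[
\partial_0E=\Big\{z\in\partial E:\sup_{a\in\UU(z)}Qg(z,a)<\infty\Big\}
\]
is also Borel, since the supremum equals $\sup_j\max_aQ(g\wedge j)(z,a)$. By
(\ref{lyapb}) it contains every point $x_*$.

\begin{definition}\label{def}
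Let $\Bo$ be the set of $h\in\Bg$ such that $h+\varepsilon g$ is bounded below for every
$\varepsilon>0$. For $v\in\Bg$ and $h\in\Bo$ put
\begin{align*}
\Psi(v,h)(x)&=\inf_{a\in\UU(x)}\big\{f(x,a)+\lambda Qh(x,a)
+[\gamma(x)-\lambda(x,a)]\,v(x)\big\},&&x\in E,\\
\Psi(v,h)(z)&=\inf_{a\in\UU(z)}\big\{r(z,a)+Qh(z,a)\big\},&&z\in\partial_0E.
\end{align*}
A \emph{minimizer for $(v,h)$} is a selector in $\mathcal S_\UU$ that attains all these
infima. For $\alpha,\rho\geq0$, the \emph{uniformized operator} is
\begin{align*}
\Phi_\alpha(\rho,v,h)(x)={}&\int_0^{t_*(x)}e^{-\alpha s-\Gamma(x,s)}
\big[\Psi(v,h)(x_s)-\rho\big]\,ds\\
&+e^{-\alpha t_*(x)-\Gamma(x,t_*(x))}\,\Psi(v,h)(x_*).
\end{align*}
\end{definition}

The weights in $\Phi_\alpha$ are those of $L_\alpha$ and $H_\alpha$ under $\overline u$.
The term $\gamma(x)v(x)$ does not depend on $a$, so the selector called $\widehat u(v,h)$
in \cite[Definition 3.5]{vanishing} is a minimizer for $(v,h)$.

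\subsection{Properties of the uniformized operator}

For $w\in\mathbb M^{ac}(E)$, $\Upsilon\in\mathbb V(x)$ and $t<t_*(x)$, integration by
parts gives
\begin{equation}\label{parts}
w(x)=\int_0^te^{-\alpha s-\Lambda(s)}\big[(\alpha+\lambda)w-\XX w\big](x_s,\theta(s))\,ds
+e^{-\alpha t-\Lambda(t)}w(x_t).
\end{equation}
Assumption \ref{sojourn} forces $\Lambda(\infty)=\infty$ when $t_*(x)=\infty$. Taking
$w=1$, we obtain
\begin{equation}\label{mass}
G_\alpha1=1-\alpha\LL_\alpha,\qquad\text{with }\LL_\alpha\leq K_\lambda.
\end{equation}
Now take $w=g$ and let $t\uparrow t_*(x)$. Since $\lambda g-\XX g+b\geq0$ by
(\ref{lyap}), monotone convergence yields
\begin{equation}\label{g0}
L_\alpha(\lambda g-\XX g+b)+H_\alpha g\leq g+b\LL_\alpha.
\end{equation}
By (\ref{lyap}) and (\ref{lyapb}) it follows that, for every control,
\begin{equation}\label{g1}
cL_\alpha g+G_\alpha g\leq g+b\LL_\alpha,\qquad
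F_\alpha+MG_\alpha g\leq M(g+b\LL_\alpha).
\end{equation}

\begin{lemma}\label{mono}
Let $v\in\Bg$, $h\in\Bo$ and $\alpha,\rho\geq0$.
\begin{enumerate}
\item[a)] A minimizer for $(v,h)$ exists, and $\Phi_\alpha(\rho,v,h)\in\Bg$.
\item[b)] $\Phi_\alpha(\rho,v,h)(x)$ is nondecreasing in $(v,h)$ and continuous in
$(\alpha,\rho)$.
\item[c)] If $h_n\in\Bo$ and $h_n\uparrow h$ pointwise, then
$\Phi_\alpha(\rho,h_n,h_n)\uparrow\Phi_\alpha(\rho,h,h)$. If $v_n\in\Bg$ and
$v_n\downarrow v$ pointwise, then $\Phi_\alpha(\rho,v_n,h)\downarrow\Phi_\alpha(\rho,v,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=\gamma g-\XX g+b$. By (\ref{lyap}), every allowed action satisfies
\begin{equation}\label{dom}
cg+\lambda Qg+(\gamma-\lambda)g\leq p.
\end{equation}

Let $h^j=h\vee(-j)$. The function $\lambda Qh^j(x,\cdot)$ is an increasing limit of
continuous functions, hence lower semicontinuous. Given $\varepsilon>0$, we have
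$0\leq h^j-h\leq\varepsilon g$ for large $j$, because $h\in\Bo$. By (\ref{dom}),
$\lambda Qh^j(x,\cdot)$ therefore converges uniformly to $\lambda Qh(x,\cdot)$, which is
thus lower semicontinuous. The same argument applies to $Qh(z,\cdot)$ for
$z\in\partial_0E$. The selection theorem now provides a minimizer and shows that
$\Psi(v,h)$ is Borel.

If $\|v\|_g,\|h\|_g\leq N$, then (\ref{lyap}), (\ref{lyapb}) and (\ref{dom}) give
\[
|\Psi(v,h)|\leq(M+N)\,p\ \text{ on }E,\qquad|\Psi(v,h)(x_*)|\leq(M+N)\,g(x_*).
\]
Under $\overline u$, inequality (\ref{g0}) reads $Lp+Hg\leq g+b\LL\leq g+bK_\lambda$.
This completes the proof of a) and supplies a dominating function for all the limits
below. Item b) follows, the monotonicity being due to $\gamma-\lambda\geq0$.

For c) it remains to check the pointwise convergence of $\Psi$. If $h_n\uparrow h$, the
expressions $\ell_n$ minimized in $\Psi(h_n,h_n)$ at a given point are lower
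semicontinuous and increase to the expression $\ell$ for $\Psi(h,h)$. The nonempty compact
sets $\{\ell_n\leq\sup_m\min\ell_m\}$ decrease, so they have a common point, and hence
$\min\ell_n\uparrow\min\ell$. If $v_n\downarrow v$, then
$0\leq\Psi(v_n,h)-\Psi(v,h)\leq\gamma(v_n-v)$ on $E$, and the boundary values do not
depend on $n$.
\end{proof}

The next proposition is the only link between $\Phi_\alpha$ and the control problem.

\begin{proposition}\label{compare}
Let $v\in\Bg$, $h\in\Bo$, $\alpha,\rho\geq0$ and $w=\Phi_\alpha(\rho,v,h)$.
\begin{enumerate}
\item[a)] If $v\leq w$, then $w\leq\TT_\alpha(\rho,h)$.
\item[b)] If $v\geq w$, then $w\geq F_\alpha-\rho\LL_\alpha+G_\alpha h\geq\TT_\alpha(\rho,h)$
under every minimizer for $(v,h)$.
\end{enumerate}
In particular, if $v=w$ then all these inequalities are equalities.
\end{proposition}
\begin{proof}
Write $\Psi=\Psi(v,h)$. By the flow property, for $t<t_*(x)$,
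\[
w(x)=\int_0^te^{-\alpha s-\Gamma(x,s)}[\Psi(x_s)-\rho]\,ds+e^{-\alpha t-\Gamma(x,t)}w(x_t).
\]
Hence $w\in\mathbb M^{ac}(E)$, with $\XX w=(\alpha+\gamma)w-\Psi+\rho$ and
$w(x_*)=\Psi(x_*)$. For any allowed actions we thus have
\begin{align*}
(\alpha+\lambda)w-\XX w&=\Psi-\rho-(\gamma-\lambda)w\\
&\leq f-\rho+\lambda Qh+(\gamma-\lambda)(v-w)&&\text{on }E,\\
w&\leq r+Qh&&\text{at }x_*,
\end{align*}
with equality for a minimizer. Insert this in (\ref{parts}), using an arbitrary control
in case a) and a minimizer in case b). Discard the term $(\gamma-\lambda)(v-w)$, which is
nonpositive in case a) and nonnegative in case b). Then let $t\uparrow t_*(x)$.

The remaining integral converges absolutely, by (\ref{g1}). If $t_*(x)<\infty$, the last
term of (\ref{parts}) tends to $H_\alpha w$. If $t_*(x)=\infty$, it tends to $0$ along a
sequence, because $w\in\Bg$ and $\int_0^\infty e^{-\Lambda(t)}g(x_t)\,dt<\infty$ by
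(\ref{g1}). This proves both assertions.
\end{proof}

\subsection{Estimates for the $\alpha$-discount value function}

From now on we write $V_\alpha=\JD$.

\begin{proposition}\label{disc}
For $\alpha>0$, the function $V_\alpha$ is Borel, $0\leq V_\alpha\leq M(g+b/\alpha)$, and
$V_\alpha=\Phi_\alpha(0,V_\alpha,V_\alpha)$. Moreover
$V_\alpha=F_\alpha+G_\alpha V_\alpha$ under some $u\in\mathcal S_\UU$.
\end{proposition}
\begin{proof}
By (\ref{mass}) and (\ref{g1}), $\overline v=M(g+b/\alpha)$ satisfies
$\overline v\geq F_\alpha+G_\alpha\overline v$ for every control. So
$V_\alpha\leq\overline v$ by Lemma \ref{iter} a).

Let $v_0=0$ and $v_{m+1}=\Phi_\alpha(0,v_m,v_m)$. This is a nondecreasing sequence of
nonnegative functions in $\Bg$. Proposition \ref{compare} a) gives
$v_{m+1}\leq\TT_\alpha(0,v_m)$, so $v_m\leq V_\alpha$ by Lemma \ref{iter} b). The limit
$v$ therefore lies in $\Bo$, and $v=\Phi_\alpha(0,v,v)$ by Lemma \ref{mono} c). By
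Proposition \ref{compare}, $v=F_\alpha+G_\alpha v$ under a minimizer for $(v,v)$. Lemma
\ref{iter} a) now gives $V_\alpha\leq v$, so $v=V_\alpha$.
\end{proof}

Fix $y_0\in E$ and set $\rho_\alpha=\alpha V_\alpha(y_0)$ and
$h_\alpha=V_\alpha-V_\alpha(y_0)$.

\begin{theorem}\label{estimate}
There is a constant $C$ such that, for all $\alpha\in(0,1]$ and all integers $n\geq1$,
\[
0\leq\rho_\alpha\leq C,\qquad|h_\alpha|\leq Cg,\qquad h_\alpha\geq-C(n+\kappa^ng).
\]
\end{theorem}
\begin{proof}
The letter $C$ denotes constants that do not depend on $\alpha$ or $n$. The first bound
follows from Proposition \ref{disc}. We work under the selector $u$ of that proposition
and write $V=V_\alpha$ and $\nu=\nu_u$. The kernel $\Delta=G-G_\alpha$ satisfies
$0\leq\Delta\leq G$, and $\Delta1\leq\alpha K_\lambda$ by (\ref{mass}).

Let $\psi=V-GV=F_\alpha-\Delta V$. From (\ref{g1}) and $V\leq M(g+b/\alpha)$ we get
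\[
0\leq F_\alpha\leq M(g+bK_\lambda),\qquad
0\leq\Delta V\leq M(Gg+bK_\lambda)\leq M(g+2bK_\lambda),
\]
so $\|\psi\|_g\leq C$. By Assumption \ref{erg}, $G^kV\to\nu(V)$. Hence
$\nu(\psi)=\lim_k(G^kV-G^{k+1}V)=0$, and
\[
|V-\nu(V)|=\Big|\sum_{k\geq0}G^k\psi\Big|\leq\frac{R\,\|\psi\|_g}{1-\kappa}\,g.
\]
Applying this at $x$ and at $y_0$ gives the second bound.

For the third bound, let $W=\min\{V,V(y_0)\}$, so that the negative part of $h_\alpha$ is
$h_\alpha^-=V(y_0)-W$. We have $G_\alpha W\leq G_\alpha V\leq V$ and
$G_\alpha W\leq V(y_0)$, that is, $G_\alpha W\leq W$. Also
$\Delta W\leq\alpha K_\lambda V(y_0)=K_\lambda\rho_\alpha$. Thus
$GW\leq W+K_\lambda\rho_\alpha$, or equivalently
\[
h_\alpha^-\leq Gh_\alpha^-+K_\lambda\rho_\alpha.
\]
Iterating and using Assumption \ref{erg},
\[
h_\alpha^-\leq G^nh_\alpha^-+nK_\lambda\rho_\alpha\leq\nu(h_\alpha^-)+C\kappa^ng+Cn.
\]
Finally $\nu(h_\alpha^-)\leq C$, by Assumption \ref{erg} with $k=0$ at the point $y_0$.
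\end{proof}

Choosing $n$ of order $1+\log g(x)$ gives the logarithmic bound announced in the
introduction. We only need the consequence that $h_\alpha+\varepsilon g$ is bounded below
uniformly in $\alpha\in(0,1]$, for each $\varepsilon>0$.

\section{Main results}\label{mainsec}

We first let the discount vanish in the uniformized equation, which gives the optimality
inequality and a selector. We then add $\varepsilon g$ to its solution and estimate the
cost of that selector by induction on the number of jumps.

Since $\rho_\alpha$ is bounded, there are sequences $\alpha_k\downarrow0$ in $(0,1]$ along
which it converges. Fix any such sequence and define, as in \cite{vanishing},
\[
\rho=\lim_{k\to\infty}\rho_{\alpha_k},\qquad h=\liminf_{k\to\infty}h_{\alpha_k}.
\]

\begin{proposition}\label{acoi}
We have $h\in\Bo$ and $\TT(\rho,h)\in\Bg$. Under every minimizer for $(\TT(\rho,h),h)$,
\begin{equation}\label{ineq}
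h\geq\TT(\rho,h)=F-\rho\LL+Gh.
\end{equation}
\end{proposition}
\begin{proof}
Subtracting a constant $d$ from both arguments of $\Psi$ lowers it by $d\gamma$ on $E$ and
by $d$ on $\partial_0E$. By (\ref{mass}), this lowers $\Phi_\alpha$ by
$d(1-\alpha\LL_\alpha)$, where $\LL_\alpha$ is taken under $\overline u$. With
$d=V_\alpha(y_0)$, Proposition \ref{disc} becomes
\[
h_\alpha=\Phi_\alpha(\rho_\alpha,h_\alpha,h_\alpha).
\]
Let $q_n=\inf_{k\geq n}h_{\alpha_k}$, so that $q_n\uparrow h$. By Theorem \ref{estimate},
$q_n$ and $h$ belong to $\Bo$. For $k\geq n$ we have
$h_{\alpha_k}\geq\Phi_{\alpha_k}(\rho_{\alpha_k},q_n,q_n)$. Letting $k\to\infty$ and then
$n\to\infty$, Lemma \ref{mono} gives
\begin{equation}\label{super}
h\geq\Phi_0(\rho,h,h).
\end{equation}

Now let $w_0=h$ and $w_{n+1}=\Phi_0(\rho,w_n,h)$. This sequence is nonincreasing by
(\ref{super}). By Proposition \ref{compare} b) and (\ref{g1}),
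\[
w_{n+1}\geq\TT(\rho,h)\geq-\rho K_\lambda-\|h\|_g(g+bK_\lambda).
\]
Its limit $w\leq h$ thus lies in $\Bg$, and $w=\Phi_0(\rho,w,h)$ by Lemma \ref{mono} c).
Proposition \ref{compare} shows that $w=\TT(\rho,h)=F-\rho\LL+Gh$ under every minimizer
for $(w,h)$.
\end{proof}

The verification step is a renewal argument.

\begin{lemma}\label{verif}
Let $v$ be a finite nonnegative Borel function and let $\beta\geq0$. Suppose that
$v\geq F-\beta\LL+Gv$ under $u\in\mathcal S_\UU$. Then $U=U_{u_\phi}$ satisfies
\[
E^U_x[\mathbf J^0(U,t)]\leq v(x)+\beta(t+K_\lambda)\qquad(x\in E,\ t\geq0).
\]
\end{lemma}
\begin{proof}
Since $T_m\to\infty$, it suffices to prove the bound for
$A_m(x,t)=E^U_x[\mathbf J^0(U,t\wedge T_m)]$. It is trivial for $m=0$. If it holds for
$m$, then conditioning on the first jump and using $\LL=E^U_x[T_1]$ gives
\begin{align*}
A_{m+1}(x,t)&\leq F(x)+E^U_x\big[I_{\{T_1\leq t\}}A_m(X(T_1),t-T_1)\big]\\
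&\leq F(x)+Gv(x)+\beta E^U_x\big[I_{\{T_1\leq t\}}(t-T_1+K_\lambda)\big]\\
&\leq v(x)+\beta\Big\{(t+K_\lambda)P^U_x(T_1\leq t)+E^U_x\big[T_1I_{\{T_1>t\}}\big]\Big\}.
\end{align*}
The last expectation vanishes if $t\geq t_*(x)$. Otherwise it equals
$[t+\LL(x_t)]P^U_x(T_1>t)$, which is at most $(t+K_\lambda)P^U_x(T_1>t)$. So the bound
holds for $m+1$.
\end{proof}

We can now prove \cite[Theorem 4.5]{vanishing}.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{basic} and \ref{growth}--\ref{erg} hold. Then a minimizer
$\widehat u$ for $(\TT(\rho,h),h)$ exists, and every such minimizer satisfies
\[
\rho=\JA(x)=\mathcal A(U_{\widehat u_\phi},x)\qquad\text{for all }x\in E.
\]
Moreover $\alpha\JD(x)\to\rho$ as $\alpha\downarrow0$, for all $x\in E$.
\end{theorem}
\begin{proof}
Existence follows from Proposition \ref{acoi} and Lemma \ref{mono} a). Given
$\varepsilon>0$, choose a constant $C_\varepsilon$ such that
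$v=h+\varepsilon g+C_\varepsilon\geq0$. By (\ref{ineq}) and (\ref{g1}),
\[
v\geq F-(\rho+\varepsilon b)\LL+Gv\qquad\text{under }\widehat u.
\]
Lemma \ref{verif} gives $\mathcal A(U_{\widehat u_\phi},x)\leq\rho+\varepsilon b$. As
$\varepsilon$ is arbitrary, $\JA(x)\leq\mathcal A(U_{\widehat u_\phi},x)\leq\rho$.

Conversely, let $U\in\mathcal U$ and $\beta>\mathcal A(U,x)$. The function
$t\mapsto E^U_x[\mathbf J^0(U,t)]$ is nondecreasing, so it is at most $\beta t+C'$ for
some constant $C'$. By Tonelli's theorem,
\[
\rho_\alpha+\alpha h_\alpha(x)=\alpha V_\alpha(x)\leq\alpha\mathcal D^\alpha(U,x)
=\alpha^2\int_0^\infty e^{-\alpha t}E^U_x[\mathbf J^0(U,t)]\,dt\leq\beta+\alpha C'.
\]
Along $\alpha_k$ the left side tends to $\rho$, by Theorem \ref{estimate}. Hence
$\rho\leq\beta$, and so $\rho\leq\JA(x)$.

We have shown that every limit point of $\rho_\alpha$ as $\alpha\downarrow0$ equals
$\JA(y_0)$. Since $\rho_\alpha$ is bounded and $\alpha h_\alpha(x)\to0$, the last
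assertion follows.
\end{proof}

\begin{remark}\rm
The sequence $(w_n)$ in Proposition \ref{acoi} serves only to recover the particular
selector of \cite{vanishing}. By (\ref{super}) and Proposition \ref{compare} b), any
minimizer for $(h,h)$ already satisfies $h\geq F-\rho\LL+Gh$, and is therefore optimal
too.
\end{remark}

\begin{remark}\rm
In \cite[Definition 3.5 and Theorem 3.22]{vanishing} minimizers are asserted for every
$h\in\Bg$. This needs an extra hypothesis, such as the continuity of $Qg(x,\cdot)$ assumed
for jump processes in \cite{guorieder}. For example, take $E=(-1,\infty)$, a constant
flow, $\lambda=1$, $g(x)=1+|x|$, $\UU(x)=[0,\frac12]$ and $f(x,a)=a$. Let
$Q(x,a;\cdot)=(1-a)\delta_0+a\delta_{1/a}$ for $a>0$, and $Q(x,0;\cdot)=\delta_0$. The
hypotheses hold, since $Qg\leq2$ and $Q\geq\frac12\delta_0$. For $h=-g$, however, $f+Qh$
equals $a-2$ for $a>0$ and $-1$ for $a=0$, so it has no minimum. The proof above needs no
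extra hypothesis, because Theorem \ref{estimate} places the relative value function in
$\Bo$.
\end{remark}

\end{document}
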